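\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\as}{\overset{a.s.}{\longrightarrow}}
\newcommand{\inp}{\overset{p}{\longrightarrow}}

\title{Infinite-color randomly reinforced urns learn to signal optimally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

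\begin{abstract}
\noindent We study the system of interacting infinite-color urns that Alexander, Skyrms and Zabell proposed as a model for the invention of a language. A sender observes a state and draws a signal, possibly a new one. A receiver draws an act from an urn attached to that signal, and both reinforce their choices with the same random reward. With a fixed stock of signals, such players can stay forever in an inefficient convention. We prove that invention removes every such trap. For all finite signalling games of common interest, all initial compositions and all positive rates of invention, the expected reward converges almost surely (a.s.) to the full-information optimum. This confirms what simulations had suggested for Lewis games, and extends it to arbitrary payoffs. Moreover, the predictive and the empirical distributions of the signals converge a.s. in total variation. In Lewis games, every state acquires infinitely many synonyms, and the number of failures in $n$ rounds is asymptotic, in probability, to an explicit multiple of $(\log n)^2\log\log n$. The main tool is a \L{}ojasiewicz inequality whose constants do not depend on the number of signals.
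\end{abstract}

\section{Introduction}

Urn schemes with reinforcement are among the simplest stochastic models of learning; the survey \cite{pemantle} describes their many uses. A basic example with an unbounded number of colors is the weighted form of Hoppe's urn \cite{hoppe}. Given $\theta>0$, a probability measure $\nu$ and non-negative random weights $W_n$, the colors are drawn according to
\begin{equation}\label{eq:dps}
\PP(X_{n+1}\in\cdot\mid X_1,W_1,\ldots,X_n,W_n)=\frac{\theta\nu(\cdot)+\sum_{m=1}^nW_m\delta_{X_m}(\cdot)}{\theta+\sum_{m=1}^nW_m}.
\end{equation}
Unit weights give the P\'olya sequence of \cite{blackwell}. Sariev, Fortini and Petrone \cite{sfp} let the expected weight be a function $w$ of the color and showed, under mild conditions, that the urn finds the best colors: the average weight converges a.s. to $\bar w=\sup w$. They also proved that a diffuse $\nu$ produces about $(\theta/\bar w)\log n$ colors. If a gap separates the dominant colors from the rest, then the predictive and the empirical distributions converge in total variation. For the leading colors in the absence of a gap, see \cite{bmmu}.

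In these results the quality of a color is fixed in advance. This is not so in signalling theory, which is the first motivation listed in \cite{sfp}. There a color is a signal, and its worth depends on what a listener has learned to make of it. In the game of Lewis \cite{lewis}, a sender observes one of $k$ states and sends a signal. A receiver, who sees only the signal, guesses the state, and both are paid if the guess is right. Skyrms \cite{skyrms} asked whether two players who do nothing more than reinforce successful choices, in the manner of Erev and Roth \cite{erev}, will arrive at a common language.

With a fixed set of signals the answer is mostly negative. Argiento, Pemantle, Skyrms and Volkov \cite{apsv} proved that the players succeed a.s. when there are two equally likely states and two signals. Hu, Skyrms and Tarr\`es \cite{hst} treated any finite numbers of states and signals. They showed that the expected payoff increases on average and converges, and they described the configurations that occur in the limit with positive probability. With three or more states these include configurations in which two states share one signal forever, however many signals are supplied.

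Alexander, Skyrms and Zabell \cite{asz} therefore gave the sender an urn of the type \eqref{eq:dps} for each state, so that new signals can be invented; see also \cite[Chapter 10]{skyrms}. A signal that succeeds on its first use is entered in the urns of \emph{all} states, and so it is not tied to the state that produced it. In their simulations the players avoided pooling and reached efficient signalling, with many synonyms. To our knowledge this has not been proved, even for two states.

We prove it here, in a more general form. Let $u(i,a)\geq0$ be the expected reward of act $a$ in state $i$, with no restriction on the structure of $u$. Theorem \ref{thm:main} states that, for every state $i$,
\begin{equation}\label{eq:intro}
\EE[\text{reward in round }n+1\mid\text{first $n$ rounds, state }i]\as\max_a u(i,a).
\end{equation}
Thus the players end up doing as well as if the receiver could see the state. This holds for every $\theta>0$, although only about a constant times $\log n$ signals are invented in $n$ rounds. We also show that the language itself converges. In each state, the predictive and the empirical distributions of the signals have a common limit in total variation, carried by signals that the receiver interprets optimally. These statements are the counterparts of the first-order results of \cite{sfp} when the expected weights are produced by a second learner. For Lewis games we go on to count the synonyms and to find the exact rate in \eqref{eq:intro}.

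That an unused message can upset an inefficient convention is a familiar idea in evolutionary game theory \cite{robson,bks}. The difficulty in the urn model is one of time scales. A signal created in round $n$ starts with a share of order $1/n$, and typically needs until round $n^{1+c}$ to matter. Meanwhile the rewards of the individual states may drift, even if their average converges, because equilibria come in continua. Another state may then take the new signal over. We exclude such drift by showing that the trajectory has finite length, up to summable noise. The use of the average payoff as a Lyapunov function comes from \cite{apsv,hst}, and the passage from a \L{}ojasiewicz inequality to finite length is classical \cite{loj}; see \cite{tadic} for stochastic gradient algorithms. The new point is that the inequality holds uniformly in the number of signals. A separate argument is needed for states whose urns might grow sublinearly.

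Section \ref{sec:model} defines the process. Section \ref{sec:first} contains the convergence theorems and some examples, and Section \ref{sec:rates} the finer results for Lewis games. All proofs are in Section \ref{sec:proofs}.

\section{Reinforcement with invention}\label{sec:model}

Let $\mathbb S=\{1,\ldots,k\}$ be the set of states, with probabilities $\pi_1,\ldots,\pi_k$, and let $\mathbb A$ be a finite set of acts. Signals are points of a complete separable metric space $\mathbb X$, which carries a diffuse probability measure $\nu$. After $n$ rounds there are $L_n$ signals $x_1,\ldots,x_{L_n}$, listed in order of creation. The sender gives weight $V_n(i,j)$ to $x_j$ in state $i$, and the receiver gives weight $R_n(j,a)$ to act $a$ upon seeing $x_j$. The number $L_0\geq0$ of initial signals and their positive weights are arbitrary. For a constant $\theta>0$, put
$$S_n(i)=\theta+\sum_{j=1}^{L_n}V_n(i,j),\qquad T_n(j)=\sum_{a\in\mathbb A}R_n(j,a),\qquad P_n^i(\cdot)=\frac{\theta\nu(\cdot)+\sum_{j=1}^{L_n}V_n(i,j)\delta_{x_j}(\cdot)}{S_n(i)}.$$
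Round $n+1$ runs as follows.
\begin{enumerate}[(i)]
\item A state $I_{n+1}$ is drawn from $\pi$, independently of the past. If it is $i$, the sender draws $X_{n+1}$ from $P_n^i$.
\item If $X_{n+1}=x_j$, the receiver draws $A_{n+1}$ from $R_n(j,\cdot)/T_n(j)$. If $X_{n+1}$ is new, then $A_{n+1}$ is uniform on $\mathbb A$.
\item The reward is $W_{n+1}=h(I_{n+1},A_{n+1},U_{n+1})$. Here $h$ is measurable and the $U_n$ are i.i.d., each independent of everything drawn before it.
\item A new signal with zero reward is discarded. A new signal with positive reward is \emph{created}: it receives the index $j=L_n+1$, weight one in every state, and weight one for every act. If $X_{n+1}=x_j$ is an old or a newly created signal, then $W_{n+1}$ is added to $V(I_{n+1},j)$ and to $R(j,A_{n+1})$.
\end{enumerate}
Let $\F_n$ be generated by the first $n$ rounds, and define
$$u(i,a)=\EE[h(i,a,U_1)],\qquad \bar w_i=\max_{a\in\mathbb A}u(i,a),\qquad \mathbb A_i=\{a:u(i,a)=\bar w_i\}.$$
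Our only assumptions are that, for some constant $\beta$,
\begin{equation}\label{eq:assume}
0\leq h\leq\beta,\qquad \pi_i>0\quad\text{and}\quad\bar w_i>0\quad\text{for every }i.
\end{equation}
Zero rewards and ties are allowed. The two players receive the same reward; conflicting interests are not considered. The \emph{Lewis game} is the case $\mathbb A=\mathbb S$, $h(i,a,\cdot)=\one\{a=i\}$, and the process is then the one in \cite{asz}.

It is convenient to give the index $0$ to the option of trying a new signal. We write
$$\sigma_n(i,j)=\frac{V_n(i,j)}{S_n(i)},\quad\rho_n(j,a)=\frac{R_n(j,a)}{T_n(j)}\quad(j\geq1),\qquad \sigma_n(i,0)=\frac{\theta}{S_n(i)},\quad\rho_n(0,a)=\frac1{|\mathbb A|}.$$
The expected reward of signal $j$ in state $i$, of state $i$, and of the whole round are
\begin{equation}\label{eq:payoffs}
w_n(i,j)=\sum_a\rho_n(j,a)u(i,a),\qquad v_n(i)=\sum_{j\geq0}\sigma_n(i,j)w_n(i,j),\qquad H_n=\sum_i\pi_iv_n(i).
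\end{equation}
The function $w_n(i,\cdot)$ takes the place of the expected weight function of \cite{sfp}. It is random and changes with time.

\section{First-order convergence}\label{sec:first}

Our main result says that the players always reach the optimum.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:assume}. Then, for every state $i$, as $n\to\infty$,
$$v_n(i)\as\bar w_i\qquad\text{and}\qquad\frac{S_n(i)}{n}\as\pi_i\bar w_i.$$
In particular,
$$\PP(A_{n+1}\in\mathbb A_{I_{n+1}}\mid\F_n)\as1\qquad\text{and}\qquad\frac1n\sum_{m=1}^nW_m\as\sum_i\pi_i\bar w_i.$$
\end{theorem}

Optimality alone would allow the players to keep replacing their signals by newer ones. The next result rules this out. Define the random set of \emph{dominant} signals for state $i$, and the empirical distribution of the signals sent in that state, by
$$\mathcal D_i=\{x_j:w_n(i,j)\to\bar w_i\},\qquad \hat P_n^i=\frac{\sum_{m\leq n}\one\{I_m=i\}\delta_{X_m}}{\sum_{m\leq n}\one\{I_m=i\}}.$$
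We write $\|\cdot\|$ for the total variation distance.

\begin{theorem}\label{thm:tv}
For every state $i$ there is a discrete random probability measure $\tilde P^i$ on $\mathbb X$, with $\tilde P^i(\mathcal D_i)=1$ a.s., such that
$$\|P_n^i-\tilde P^i\|\as0\qquad\text{and}\qquad\|\hat P_n^i-\tilde P^i\|\as0.$$
If $\mathbb A_i\cap\mathbb A_l=\emptyset$, then $\tilde P^i$ and $\tilde P^l$ are a.s. mutually singular.
\end{theorem}

Let $p_i=|\mathbb A|^{-1}\sum_a\PP(h(i,a,U_1)>0)$ be the probability that a new signal tried in state $i$ is kept. The size of the vocabulary is given by the following formula.

\begin{proposition}\label{prop:number}
As $n\to\infty$,
$$\frac{L_n}{\log n}\as\theta\sum_{i=1}^k\frac{p_i}{\bar w_i}.$$
\end{proposition}

\subsection{Examples}

\begin{example}[One state]
Let $k=1$ and $h>0$. The receiver's urns are then finite-color randomly reinforced urns, and the sender chooses among them. Proposition \ref{prop:number} gives $L_n\sim(\theta/\bar w_1)\log n$, the same growth as for a dominant P\'olya sequence \cite{sfp}.
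\end{example}

\begin{example}[Lewis games]
Here $\bar w_i=1$ and $p_i=1/k$. For any number of states and any positive state probabilities, the probability of a correct guess tends to one a.s. The limits $\tilde P^1,\ldots,\tilde P^k$ are mutually singular, so they form a signalling system. Moreover, $L_n\sim\theta\log n$.
\end{example}

\begin{example}[A safe act]
Add to a Lewis game an act that pays $c\in(\max_i\pi_i,1)$ in every state. Against an uninformative signal, this act is the receiver's unique best reply. Start the process with a single signal that has a very large weight in every state and is almost always answered by the safe act. Theorem \ref{thm:main} shows that the players a.s. abandon this convention, however large the initial weights and however small $\theta$.
\end{example}

\section{Synonyms and rates of convergence}\label{sec:rates}

In this section we consider the Lewis game with $k\geq2$ states, started with no signals.

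\subsection{Synonyms}

No signal that has been created stays ambiguous, and none falls out of use.

\begin{theorem}\label{thm:syn}
With probability one, each signal $x_j$ has a \emph{meaning} $i(j)\in\mathbb S$ such that $\tilde P^{i(j)}(\{x_j\})>0$, while $x_j$ is rewarded only finitely often in the other states. Moreover, for every state $i$,
$$\frac{\#\{j\leq L_n:i(j)=i\}}{\log n}\as\frac\theta k.$$
In particular, each $\tilde P^i$ has infinitely many atoms.
\end{theorem}

\subsection{Rate of convergence}

Let $M_n=\sum_{m\leq n}\one\{A_m\neq I_m\}$ be the number of failures. Take independent standard exponential variables $e_{i,r}$, and put
\begin{equation}\label{eq:zeta}
\zeta_1=\sum_{r\geq2}\frac{e_{1,r}}{r^2},\qquad\zeta_i=\sum_{r\geq1}\frac{e_{i,r}}{r^2}\quad(2\leq i\leq k),\qquad\kappa=\sum_{i=1}^k\EE[f_i(\zeta_i)]\in(0,\infty),
\end{equation}
where $f_i$ is the density of $\min_{l\neq i}\zeta_l$. The constant $\kappa$ depends only on $k$.

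\begin{theorem}\label{thm:rate}
As $n\to\infty$,
$$\frac{n(1-H_n)}{\log n\,\log\log n}\inp2\kappa\theta\qquad\text{and}\qquad\frac{M_n}{(\log n)^2\log\log n}\inp\kappa\theta.$$
\end{theorem}

The limits in Theorems \ref{thm:syn} and \ref{thm:rate} do not depend on $\pi$. The factor $\log\log n$ is due to the occasional signal over which two states compete for a long time.

\section{Proofs}\label{sec:proofs}

We write $\EE_n=\EE[\,\cdot\mid\F_n]$ and $\Delta Z_n=Z_{n+1}-Z_n$, and we drop the index $n$ in one-step computations. The positive constants $c,C$ may change from line to line. They are deterministic, as are the constants in the $O(\cdot)$ terms of one-step expansions. In a.s. asymptotic statements, the implied constants may be random. Let $\mu_n=\min_iS_n(i)$.

The difference $\sum_iV_n(i,j)-T_n(j)$ does not change after signal $j$ is created. Hence, for $n\geq1$ and $1\leq j\leq L_n$,
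\begin{equation}\label{eq:basic}
\theta\leq S_n(i)\leq Cn,\qquad T_n(j)\geq c,\qquad cT_n(j)\leq\sum_iV_n(i,j)\leq CT_n(j).
\end{equation}
Also,
\begin{equation}\label{eq:create}
\PP(L_{n+1}=L_n+1\mid\F_n)=\theta\sum_i\frac{\pi_ip_i}{S_n(i)}\in\Bigl[\frac c{\mu_n},\frac C{\mu_n}\Bigr].
\end{equation}
If $Z_n>0$ is adapted and $0\leq\Delta Z_n\leq\beta$, then
\begin{equation}\label{eq:inverse}
\EE_n\Bigl[\Delta\frac1{Z_n}\Bigr]\leq-\frac{\EE_n[\Delta Z_n]}{Z_n(Z_n+\beta)}.
\end{equation}
Three standard facts will be used repeatedly.
\begin{enumerate}[(F1)]
\item If the conditional probabilities of a sequence of adapted events have a divergent sum, then the number of these events that occur is a.s. asymptotic to the partial sums \cite{dubins}. By \eqref{eq:basic} and \eqref{eq:create}, infinitely many signals are created, and each is used infinitely often.
\item A square-integrable martingale with values in a Hilbert space converges a.s. on the event that the conditional second moments of its increments are summable.
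\item If $E\in\sigma(\bigcup_n\F_n)$ and $\PP(E\mid\F_n)\leq1-c$ for all $n\geq N$, then $\PP(E)=0$. This is L\'evy's zero--one law.
\end{enumerate}

The proof of Theorem \ref{thm:main} rests on five lemmas. The first shows that a group of states with comparatively light urns can capture a new signal. For a non-empty $\K\subseteq\mathbb S$, let $S_n^\K=\max_{i\in\K}S_n(i)$. We use the convention $\min\emptyset=\infty$.

\begin{lemma}\label{lem:capture}
There are $\eta,c_0\in(0,1)$ with the following property. Let $\K\subseteq\mathbb S$ be non-empty, let $\tau$ be a finite stopping time at which a signal is created, and put
$$\tau'=\inf\Bigl\{n\geq\tau:S_n^\K>\eta\min_{l\notin\K}S_n(l)\Bigr\}.$$
Then, with conditional probability at least $1/2$ given $\F_\tau$,
$$S_n^\K\geq c_0\exp\Bigl(c_0\sum_{m=\tau}^{n-1}\frac1{S_m^\K}\Bigr)\qquad\text{for all finite }n\in[\tau,\tau'].$$
\end{lemma}

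\begin{proof}
Let $j$ be the signal created at time $\tau$, and define
$$Z_n=\sum_{i\in\K}V_n(i,j),\qquad Z'_n=1+\sum_{l\notin\K}V_n(l,j),\qquad B=2(k+\beta).$$
Then $Z_n\geq1$ and $Z'_\tau/Z_\tau\leq B/2$.

Let $Q_n(i,a)$ be the total reward earned in state $i$ with signal $j$ and act $a$. It vanishes a.s. when $u(i,a)=0$. Since every state has an act with positive expected reward,
$$V_n(i,j)\leq\sum_{a:u(i,a)>0}\bigl(1+Q_n(i,a)\bigr).$$
Hence some pair $(i,a)$ with $i\in\K$ and $u(i,a)>0$ satisfies $1+Q_n(i,a)\geq Z_n/(k|\mathbb A|)$. Both $V_n(i,j)$ and $R_n(j,a)$ are at least $1+Q_n(i,a)$. If $Z'_n\leq BZ_n$, then $T_n(j)\leq CZ_n$, and so
$$\EE_n[\Delta Z_n]\geq\pi_i\frac{V_n(i,j)}{S_n(i)}\frac{R_n(j,a)}{T_n(j)}u(i,a)\geq c_1\frac{Z_n}{S_n^\K},$$
with $c_1>0$ independent of $\eta$. For $n<\tau'$ we also have $\EE_n[\Delta Z'_n]\leq\beta\eta Z'_n/S_n^\K$.

Put $c_2=c_1/(2+2\beta)$ and choose $\eta\leq c_2/\beta$. At most one of $Z$, $Z'$ changes in a round. Thus, when $n<\tau'$ and $Z_n'\leq BZ_n$, \eqref{eq:inverse} gives
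$$\EE_n\Bigl[\frac{Z'_{n+1}}{Z_{n+1}}\Bigr]\leq\frac{Z'_n}{Z_n}\Bigl(1-\frac{c_2}{S_n^\K}\Bigr).$$
It follows that $Y_n=(Z'_n/Z_n)\exp(c_2\sum_{m=\tau}^{n-1}1/S_m^\K)$, stopped at $\tau'$ or when it first exceeds $B$, is a non-negative supermartingale. With conditional probability at least $1/2$ it never exceeds $B$. The claim follows from $kS_n^\K\geq Z_n$ and $Z'_n\geq1$.
\end{proof}

\begin{lemma}\label{lem:apriori}
With probability one, $\mu_n>n/(\log n)^3$ for all large $n$, and $L_n=O((\log n)^4)$.
\end{lemma}

\begin{proof}
Fix a large $n$, and put $s=n/(\log n)^3$ and $d=\lceil C_2s\log n\rceil$, with $C_2$ to be chosen. Call $\lfloor\log_{1/\eta}S_m(i)\rfloor$ the \emph{level} of state $i$ at time $m$. Levels do not decrease, so by \eqref{eq:basic} there are at most $C_1\log n$ times $m\leq n$ at which some level changes.

We claim that, on $\{\mu_m\leq s\}$, some level changes during $(m,m+d]$ with conditional probability at least $1/4$ given $\F_m$. Start from the lowest level occupied at time $m$, go up to the first unoccupied level, and let $\K$ be the set of states below it. As long as no level changes,
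$$S^\K\leq\eta^{-k}s\qquad\text{and}\qquad S^\K\leq\eta\min_{l\notin\K}S(l).$$
By \eqref{eq:create}, with probability at least $1/2$, a level changes or a signal is created within $d/2$ rounds. If the creation comes first, then with conditional probability at least $1/2$ the conclusion of Lemma \ref{lem:capture} holds. In that case, the absence of a level change up to time $m+d$ would give
$$\eta^{-k}s\geq c_0\exp\bigl(c_0\eta^kd/(2s)\bigr),$$
which is false if $C_2$ is large enough. This proves the claim.

The interval $(0,n]$ contains at least $c(\log n)^2$ consecutive blocks of length $d$. Call a block good if a level changes in it or if $\mu>s$ at its start. Each block is good with conditional probability at least $1/4$. On $\{\mu_n\leq s\}$, at most $C_1\log n$ blocks are good. A binomial tail bound gives $\PP(\mu_n\leq s)\leq\exp(-c(\log n)^2)$, and the Borel--Cantelli lemma proves the first statement. The second follows from \eqref{eq:create} and (F1).
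\end{proof}

We turn to the gradient inequality. A \emph{profile} consists of a finite set $J$, probability vectors $\sigma(i,\cdot)$ on $J$ for $i\in\mathbb S$, and probability vectors $\rho(j,\cdot)$ on $\mathbb A$ for $j\in J$. Define $w$, $v$ and $H$ as in \eqref{eq:payoffs}, and let
\begin{gather*}
q(j)=\sum_i\pi_i\sigma(i,j),\qquad b(j,a)=\sum_i\pi_i\sigma(i,j)u(i,a),\\
\Gamma(i)=\sum_j\sigma(i,j)\bigl(w(i,j)-v(i)\bigr)^2,\qquad\Gamma'(j)=\operatorname{Var}_{\rho(j,\cdot)}\bigl(b(j,\cdot)\bigr),\\
\mathcal E=\sum_i\pi_i\Gamma(i)+\sum_j\frac{\Gamma'(j)}{q(j)},
\end{gather*}
with $0/0=0$. At time $n$ the process defines a profile on $J=\{0,\ldots,L_n\}$, whose quantities carry the index $n$.

\begin{lemma}\label{lem:loj}
For every real $z$ there are $\epsilon,C>0$ and $\alpha\in(1,2)$ such that every profile with $|H-z|\leq\epsilon$, whatever the size of $J$, satisfies
$$|H-z|^\alpha\leq C\mathcal E.$$
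\end{lemma}

\begin{proof}
Attach to each $j\in J$ the vector of $\mathbb R^{2k+1}$ given by
$$y_j=\Bigl(\bigl(\sigma(i,j)\bigr)_i,\ \bigl(\sigma(i,j)w(i,j)\bigr)_i,\ \sum_i\pi_i\sigma(i,j)\bigl(w(i,j)-v(i)\bigr)^2+\frac{\Gamma'(j)}{q(j)}\Bigr).$$
These vectors add up to $((1,\ldots,1),v,\mathcal E)$. By Carath\'eodory's theorem for cones, the same sum equals $\sum_{j\in J'}\lambda_jy_j$ for some $J'\subseteq J$ with $|J'|\leq2k+1$ and some $\lambda_j>0$. The ratio $\Gamma'(j)/q(j)$ is homogeneous of degree one in $\sigma(\cdot,j)$. Therefore $(\lambda_j\sigma(\cdot,j),\rho(j,\cdot))_{j\in J'}$ is a profile with the same $v$, $H$ and $\mathcal E$. After adding unused signals, we may assume $|J|=2k+1$.

Take the square roots of the $\sigma(i,j)$ and $\rho(j,a)$ as coordinates. Then $H$ is a polynomial on a fixed product of unit spheres, and its Riemannian gradient satisfies
$$|\nabla H|^2=4\sum_i\pi_i^2\Gamma(i)+4\sum_j\Gamma'(j)\leq4\mathcal E.$$
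The \L{}ojasiewicz inequality \cite{loj} states that a real-analytic function $H$ satisfies $|H-H(y)|^\vartheta\leq C|\nabla H|$ near any given point $y$, for some $\vartheta<1$ and $C<\infty$. Cover the compact set $\{H=z\}$ by finitely many such neighborhoods. Their union contains $\{|H-z|\leq\epsilon\}$ for a small $\epsilon<1$. Any $\alpha\in(1,2)$ exceeding all the corresponding values of $2\vartheta$ will do.
\end{proof}

Define
$$D_n=\sum_i\frac{\pi_i^2\Gamma_n(i)}{S_n(i)}+\sum_{j=1}^{L_n}\frac{\Gamma'_n(j)}{T_n(j)}.$$

\begin{lemma}\label{lem:length}
With probability one, $\sum_n\sqrt{D_n/n}<\infty$ and the limits $s_i=\lim_nS_n(i)/n$ exist. Moreover, $v_n(i)\to s_i/\pi_i$ a.s. on $\{s_i>0\}$.
\end{lemma}

\begin{proof}
\emph{Part I.} (The drift of $v_n$.) Suppose that round $n+1$ has state $l$, an old signal $j$, act $a$ and reward $W$. Writing $\delta$ for unit vectors,
\begin{equation}\label{eq:update}
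\Delta\sigma(l,\cdot)=\frac W{S(l)+W}\bigl(\delta_j-\sigma(l,\cdot)\bigr),\qquad\Delta\rho(j,\cdot)=\frac W{T(j)+W}\bigl(\delta_a-\rho(j,\cdot)\bigr),
\end{equation}
and nothing else changes. By \eqref{eq:basic}, $\sigma(i,j)\leq CT(j)/S(i)$. Hence
$$\Delta v(i)=\one\{l=i\}\frac W{S(i)}\bigl(w(i,j)-v(i)\bigr)+\frac{W\sigma(i,j)}{T(j)}\bigl(u(i,a)-w(i,j)\bigr)+O\Bigl(\frac1{\mu^2}+\frac1{\mu T(j)}\Bigr).$$
Signal $j$ is used with probability $q(j)\leq CT(j)/\mu$. A new signal is tried with probability $O(1/\mu)$, and it changes $v(i)$ by $O(1/\mu)$. So $|\Delta v(i)|\leq C/\mu$ in every case, and
\begin{equation}\label{eq:drift}
\EE_n[\Delta v(i)]=\frac{\pi_i\Gamma(i)}{S(i)}+\sum_{j\geq1}\frac{\sigma(i,j)}{T(j)}\operatorname{Cov}_{\rho(j,\cdot)}\bigl(b(j,\cdot),u(i,\cdot)\bigr)+O\Bigl(\frac{L+1}{\mu^2}\Bigr).
\end{equation}
By Lemma \ref{lem:apriori}, the last term is a.s. $O(n^{-3/2})$. The same lemma and (F2) show that
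$$\sum_nn^{1/3}\bigl(\Delta v_n(i)-\EE_n[\Delta v_n(i)]\bigr)$$
converges a.s. By Abel summation, the martingale part of $v_n(i)$ converges, and its tails are $O(n^{-1/3})$.

\smallskip
\emph{Part II.} ($\sum_n\sqrt{D_n/n}<\infty$.) Multiplying \eqref{eq:drift} by $\pi_i$ and summing over $i$ gives $\EE_n[\Delta H_n]=D_n+O(n^{-3/2})$. Since $H_n$ is bounded and $D_n\geq0$, it follows that $\sum_nD_n<\infty$, that $H_n$ has a limit $H_\infty$, and that
\begin{equation}\label{eq:tail}
H_\infty-H_n=\sum_{m\geq n}D_m+O(n^{-1/3})\qquad\text{a.s.}
\end{equation}
By \eqref{eq:basic}, $q_n(j)\geq cT_n(j)/n$ for $j\geq1$. Also $\Gamma'_n(0)/q_n(0)\leq\beta^2q_n(0)\leq C/\mu_n$. Thus
$$\mathcal E_n\leq C(nD_n+1/\mu_n).$$
Now fix a sample path and apply Lemma \ref{lem:loj} with $z=H_\infty$. For $G_n=n^{-1/3}+\sum_{m\geq n}D_m$, we obtain from \eqref{eq:tail} that
$$G_n^\alpha=O\bigl(nD_n+n^{-1/3}\bigr)=O\bigl(n(G_n-G_{n+1})\bigr).$$
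Consequently,
$$\sqrt{\frac{D_n}n}\leq\frac{G_n-G_{n+1}}{\sqrt{n(G_n-G_{n+1})}}=O\Bigl(\frac{G_n-G_{n+1}}{G_n^{\alpha/2}}\Bigr)=O\Bigl(\int_{G_{n+1}}^{G_n}x^{-\alpha/2}\,dx\Bigr).$$
This is summable because $\alpha<2$.

\smallskip
\emph{Part III.} (Convergence of $S_n(i)/n$.) The first term of \eqref{eq:drift} is at most $CD_n$. By the Cauchy--Schwarz inequality, the second is bounded in absolute value by
$$\beta\sum_{j\geq1}\frac{\sigma(i,j)}{T(j)}\sqrt{\Gamma'(j)}\leq\beta\sqrt{D_n}\Bigl(\sum_{j\geq1}\frac{\sigma(i,j)^2}{T(j)}\Bigr)^{1/2}\leq C\sqrt{\frac{D_n}{S_n(i)}}.$$
Together with Parts I and II, this shows that the following holds a.s.
\begin{quote}
$(*)$ For each $s>0$, the oscillation of $v_m(i)$ over an interval $[n,n']$ such that $S_m(i)\geq sm$ for $n\leq m<n'$ tends to zero as $n\to\infty$, uniformly in $n'$.
\end{quote}
Next, $\Delta S_n(i)=W_{n+1}\one\{I_{n+1}=i\}+\Delta L_n$. The martingale strong law and Lemma \ref{lem:apriori} give
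\begin{equation}\label{eq:cesaro}
S_n(i)=\pi_i\sum_{m<n}v_m(i)+o(n^{0.6})\qquad\text{a.s.}
\end{equation}

Let $s_i=\limsup_nS_n(i)/n$. There is nothing to prove if $s_i=0$. Otherwise, let $n\to\infty$ along a sequence on which $S_n(i)/n\to s_i$. The increments of $S(i)$ are bounded, so there is $\delta>0$ such that $S_m(i)\geq s_im/2$ on $[(1-\delta)n,n]$. By the definition of $s_i$, the increase of $S(i)$ over this interval is at least $\delta s_in-o(n)$. Hence $(*)$ and \eqref{eq:cesaro} imply $\pi_iv_n(i)\geq s_i-o(1)$.

Let $n'$ be the first time after $n$ at which $S_{n'}(i)<s_in'/2$. Using $(*)$ and \eqref{eq:cesaro} again, we get $S_m(i)\geq(s_i-o(1))m$, uniformly over finite $m\in[n,n']$. So $n'=\infty$ when $n$ is large, and $S_m(i)/m\to s_i$. Finally, $v_m(i)$ converges by $(*)$, and its limit is $s_i/\pi_i$ by \eqref{eq:cesaro}.
\end{proof}

The last lemma shows that a steady but suboptimal regime is invaded.

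\begin{lemma}\label{lem:invade}
Let $z\in(0,\infty)^k$ satisfy $z_i<\bar w_i$ for some $i$. Then there is $\epsilon>0$ such that, with probability one, the condition
\begin{equation}\label{eq:env}
\max_i\Bigl|\frac{n\pi_i}{S_n(i)}-\frac1{z_i}\Bigr|<\epsilon
\end{equation}
fails for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $g(i,a)=u(i,a)/z_i$. Its maximum $g^*$ exceeds $1$; let it be attained at $(i^*,a^*)$. For probability vectors $\xi$ on $\mathbb S$ and $\rho$ on $\mathbb A$, put
$$\Lambda=\xi^\top g\rho,\qquad\mathcal G=\sum_i\xi_i\bigl((g\rho)_i-\Lambda\bigr)^2+\sum_a\rho_a\bigl((g^\top\xi)_a-\Lambda\bigr)^2.$$
If $(\xi,\rho)$ and $(\xi',\rho')$ are zeros of $\mathcal G$ with the same supports, then both have $\Lambda=\xi^\top g\rho'$. So $\Lambda$ takes finitely many values on $\{\mathcal G=0\}$. We can therefore choose $1<\lambda_0<\lambda_1<\lambda_2<g^*$ such that $\mathcal G\geq c>0$ whenever $\lambda_1\leq\Lambda\leq\lambda_2$. Fix a smooth non-increasing function $f$ equal to $1$ on $(-\infty,\lambda_1]$ and to $0$ on $[\lambda_2,\infty)$.

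Take $N>\lambda_0$, and let $\tau'$ be the first time $n\geq N$ at which \eqref{eq:env} fails. We must show that $\tau'<\infty$ a.s. For a signal $j$ created after time $N$, put $Z_n=\sum_iV_n(i,j)$. Let $\Lambda_n$ and $\mathcal G_n$ be the values at $\xi=V_n(\cdot,j)/Z_n$ and $\rho=\rho_n(j,\cdot)$.

Before $\tau'$, the triple $(i,j,a)$ occurs with probability $(Z/n)\xi_i\rho_a(1/z_i+O(\epsilon))$. Since $T(j)=Z+O(1)$, it changes $\Lambda$ by
$$\frac WZ\bigl((g\rho)_i+(g^\top\xi)_a-2\Lambda\bigr)+O(Z^{-2}).$$
Thus
$$\EE_n[\Delta\Lambda]=\frac{\mathcal G+O(\epsilon+1/Z)}n,\qquad\EE_n[(\Delta\Lambda)^2]=O\Bigl(\frac1{nZ}\Bigr),\qquad\EE_n[\Delta Z]=\frac Zn\bigl(\Lambda+O(\epsilon)\bigr).$$
Choose $\epsilon$ small and $B$ large. Then $\EE_n[\Delta\Lambda]\geq0$ whenever $Z\geq B$ and $f'(\Lambda)\neq0$. By Taylor's formula and \eqref{eq:inverse}, whenever $n<\tau'$, $Z_n\geq B$ and $\Lambda_n>\lambda_1$,
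\begin{equation}\label{eq:barrier}
\EE_n[\Delta f(\Lambda_n)]\leq\frac{C_3}{nZ_n},\qquad\EE_n\Bigl[\Delta\frac1{Z_n}\Bigr]\leq-\frac{\lambda_0}{nZ_n}.
\end{equation}
The constant $C_3$ does not depend on $B$, so we may assume $B\geq2C_3$.

Suppose that $Z\geq B$ and $\Lambda\geq\lambda_2$ at some stopping time before $\tau'$. From then on, stop the process at $\tau'$ or when $\Lambda_n\leq\lambda_1$. By \eqref{eq:barrier}, $f(\Lambda_n)+C_3/Z_n$ is a non-negative supermartingale that starts at a value at most $1/2$. So, with conditional probability at least $1/2$, we have $\Lambda_n>\lambda_1$ up to $\tau'$. The stopped process $Z_n^{-1}\prod_{m=N}^{n-1}(1-\lambda_0/m)^{-1}$ is also a non-negative supermartingale, and hence is a.s. bounded. If the process were never stopped, we would get $\liminf_nZ_n/n^{\lambda_0}>0$, contradicting $Z_n\leq Cn$. Thus $\tau'<\infty$ with conditional probability at least $1/2$.

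It remains to reach this starting position. Fix $n\geq N$, and let $j$ be the first signal created after time $n$. Call a later use of $j$ favorable if it has state $i^*$, act $a^*$ and reward at least $u(i^*,a^*)/2$. Before $\tau'$, given the past and given that $j$ is used, the use is favorable with probability at least $c\,\xi_{i^*}\rho_{a^*}$. At creation, $\xi_{i^*}\geq1/(k+\beta)$ and $\rho_{a^*}\geq1/(|\mathbb A|+\beta)$, and favorable uses do not decrease these numbers. There is a deterministic $r$ such that, if the first $r$ uses are favorable, then $Z\geq B$ and $\Lambda\geq\lambda_2$ after them. Since $j$ is used infinitely often, we conclude that
$$\PP(\tau'<\infty\mid\F_n)\geq c^r/2\qquad\text{for every }n\geq N.$$
The result follows from (F3).
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:main}}}]
Let $s_1,\ldots,s_k$ be the limits in Lemma \ref{lem:length}.

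\smallskip
\emph{Part I.} ($s_i>0$ for all $i$.) For a non-empty $\K\subseteq\mathbb S$ and $N\geq1$, consider the event
$$E=\Bigl\{S_n^\K\leq c_0n/2\ \text{ and }\ S_n^\K\leq\eta\min_{l\notin\K}S_n(l)\ \text{ for all }n\geq N\Bigr\}.$$
Let $\tau$ be the first creation after a given time $m\geq N$. On $E$, the conclusion of Lemma \ref{lem:capture} would give $S_n^\K\geq c_0(n/\tau)^2$ for all $n\geq\tau$, which is impossible. Hence $\PP(E\mid\F_m)\leq1/2$ for all $m\geq N$, and $\PP(E)=0$ by (F3). If the set $\{i:s_i=0\}$ is non-empty, then one of these countably many events occurs, with $\K$ equal to that set. So it is a.s. empty.

\smallskip
\emph{Part II.} ($s_i=\pi_i\bar w_i$ for all $i$.) By Part I and Lemma \ref{lem:length}, $v_n(i)\to s_i/\pi_i\in(0,\bar w_i]$ and $n\pi_i/S_n(i)\to\pi_i/s_i$. By Lemma \ref{lem:invade}, each point of the set
$$\{z\in(0,\infty)^k:z_i<\bar w_i\text{ for some }i\}$$
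has an open neighborhood that a.s. does not contain $(s_i/\pi_i)_i$. Countably many of these neighborhoods cover the set. Therefore $s_i/\pi_i=\bar w_i$ for all $i$, a.s.

As $\mathbb A$ is finite, the probability of a non-optimal act in state $i$ is at most $C(\bar w_i-v_n(i))$. The limit of the average reward follows from the martingale strong law.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:tv}}}]
Regard $\sigma_n(i,\cdot)$ as a sequence indexed by $j\geq0$, equal to zero for $j>L_n$. By \eqref{eq:update} and \eqref{eq:create},
$$\bigl\|\EE_n[\Delta\sigma(i,\cdot)]\bigr\|_{\ell^1}\leq\frac{\pi_i}{S(i)}\sum_j\sigma(i,j)|w(i,j)-v(i)|+\frac C{\mu^2}\leq C\sqrt{\frac{D_n}{S_n(i)}}+\frac C{\mu_n^2}.$$
This is a.s. summable, by Theorem \ref{thm:main} and Lemma \ref{lem:length}.

The martingale increments of $\sigma_n(i,\cdot)$ have $\ell^1$ norm at most $C/\mu_n$ and vanish for $j>L_n+1$. Their Hilbert norms $(\sum_j(1+j)^2y_j^2)^{1/2}$ are thus at most $C(L_n+2)/\mu_n$, which is a.s. square-summable. By (F2), the martingale converges in this norm, and hence in $\ell^1$.

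So $\sigma_n(i,\cdot)$ converges a.s. in $\ell^1$ to a probability vector $\tilde\sigma(i,\cdot)$, with $\tilde\sigma(i,0)=0$. Putting $\tilde P^i=\sum_{j\geq1}\tilde\sigma(i,j)\delta_{x_j}$, we get $\|P_n^i-\tilde P^i\|\to0$. The martingale strong law gives $\hat P_n^i(\{x_j\})\to\tilde\sigma(i,j)$ for every $j$. These limits add up to one, so $\|\hat P_n^i-\tilde P^i\|\to0$ by Scheff\'e's lemma.

If $\tilde\sigma(i,j)>0$, then
$$0\leq\bar w_i-w_n(i,j)\leq\frac{\bar w_i-v_n(i)}{\sigma_n(i,j)}\longrightarrow0,$$
so $x_j\in\mathcal D_i$. Finally, $x_j\in\mathcal D_i$ means that $\rho_n(j,\mathbb A_i)\to1$. Hence $\mathcal D_i$ and $\mathcal D_l$ are disjoint when $\mathbb A_i$ and $\mathbb A_l$ are.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Proposition \ref{prop:number}}}]
By Theorem \ref{thm:main}, the probability in \eqref{eq:create} is a.s. asymptotic to $n^{-1}\theta\sum_ip_i/\bar w_i$. Now apply (F1).
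\end{proof}

From here on we are in the setting of Section \ref{sec:rates}. Then $V_n(i,j)=R_n(j,i)$, and this weight increases by one with conditional probability
\begin{equation}\label{eq:lewis}
\frac{\gamma_n(i)}n\,\frac{V_n(i,j)^2}{T_n(j)},\qquad\text{where}\quad\gamma_n(i)=\frac{n\pi_i}{S_n(i)}\as1.
\end{equation}
For a vector $V$ of $k$ positive integers with sum $T$, put
$$\ell(V)=T-\max_iV_i,\qquad\phi(V)=\sum_{i\neq l}\frac{V_iV_l}T,$$
the second sum being over ordered pairs. Then $\ell(V)$ is non-decreasing in $V$, and
\begin{equation}\label{eq:phi}
1\leq\ell(V)\leq\phi(V)\leq2\ell(V),\qquad\phi(V)\geq2\ell(V)\Bigl(1-\frac{\ell(V)}T\Bigr).
\end{equation}
Let $\Phi_n=\sum_{j\leq L_n}\phi(V_n(\cdot,j))$, so that $\Phi_n\geq L_n\to\infty$. Since $\sum_iV_i(1-V_i/T)=\phi(V)$,
\begin{equation}\label{eq:fail}
1-H_n=\sum_i\frac{\gamma_n(i)}n\Bigl(\theta\frac{k-1}k+\sum_{j\geq1}V_n(i,j)\Bigl(1-\frac{V_n(i,j)}{T_n(j)}\Bigr)\Bigr)\sim\frac{\Phi_n}n\qquad\text{a.s.}
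\end{equation}

The \emph{history} of signal $j$ is the sequence of the successive values of $V_n(\cdot,j)$. A \emph{quadratic urn} is a Markov chain that starts from a uniformly random permutation of $(2,1,\ldots,1)$ and adds one to coordinate $i$ with probability proportional to $V_i^2$.

\begin{lemma}\label{lem:ac}
With probability one, $\gamma_n(i)=1+O(n^{-0.4})$. Moreover, the joint law of the histories of all signals is absolutely continuous with respect to the law of a sequence of i.i.d. quadratic urns.
\end{lemma}

\begin{proof}
Consider the term $V_iV_l/T$ of $\phi$, and put $\xi=V/T$. The term grows by at most $V_l(T-V_i)/T^2$ when $V_i$ increases, and likewise when $V_l$ increases. It falls when another coordinate increases. By \eqref{eq:lewis}, its drift is at most
$$\frac{\max_{i'}\gamma_n(i')}n\,\frac{V_iV_l}T\bigl(\xi_i(1-\xi_i)+\xi_l(1-\xi_l)\bigr)\leq\frac{\max_{i'}\gamma_n(i')}{2n}\,\frac{V_iV_l}T.$$
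Creations add $O(1/n)$ to the drift of $\Phi_n$. So, after the first creation, $\EE_n[\Phi_{n+1}]=(1+\chi_n)\Phi_n$ with $\limsup_nn\chi_n\leq1/2$. Dividing $\Phi_n$ by the product of these factors gives a non-negative martingale, whence $\Phi_n=O(n^{0.6})$ a.s. By \eqref{eq:fail}, $1-v_n(i)=O(n^{-0.4})$. The first statement now follows from \eqref{eq:cesaro}.

Record each round by its state, the index of its signal ($0$ if new) and its act. We define a second law $\PP^*$ for this record. The conditional probabilities of all failures are kept, as is the total conditional probability of a success through each index $j\geq0$. Given a success through $j$, the state is drawn with probabilities $a_i^*\propto V_n(i,j)^2$ if $j\geq1$, and uniformly if $j=0$. Under $\PP$, the corresponding probabilities are $a_i\propto\gamma_n(i)a_i^*$.

Under $\PP^*$ the histories are i.i.d. quadratic urns. Indeed, $\PP^*$ can be realized by sampling these urns in advance and reading the next entry of the relevant urn at each success. By \eqref{eq:basic} and (F1), every entry is eventually read.

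The two laws are equivalent over any finite number of rounds. The criterion of Kabanov, Liptser and Shiryaev \cite[Chapter VII, \S6]{shiryaev} says that $\PP\ll\PP^*$ if the squared Hellinger distances between the one-step conditional laws are $\PP$-a.s. summable. We have
$$\sum_i\bigl(\sqrt{a_i}-\sqrt{a_i^*}\bigr)^2\leq\frac{\operatorname{Var}_{a^*}(\gamma_n)}{(\sum_ia_i^*\gamma_n(i))^2}=O\bigl(n^{-0.8}(1-\max_ia_i^*)\bigr).$$
For $j\geq1$, $1-\max_ia_i^*\leq k\,\ell(V)^2/T^2\leq k\,\phi(V)/T$, and a success through $j$ has probability $O(T/n)$. A success through $0$ has probability $O(1/n)$. The squared Hellinger distance at time $n$ is therefore
$$O\bigl(n^{-1.8}(1+\Phi_n)\bigr)=O(n^{-1.2}),$$
which is summable.
\end{proof}

The next lemma uses Rubin's embedding \cite{davis}. Tail estimates of this type for two colors are due to Oliveira \cite{oliveira}.

\begin{lemma}\label{lem:quad}
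In a quadratic urn, a.s. exactly one coordinate tends to infinity, and its index is uniform on $\mathbb S$. For a sequence of i.i.d. quadratic urns, let $\ell_j$ be the final value of $\ell(V)$ in urn $j$, and let $N_j$ be the total $T$ at which this value is first reached. Then $N_j\leq j^4$ for all large $j$, a.s., and
$$\frac1{L\log L}\sum_{j\leq L}\ell_j\inp\kappa\qquad\text{as }L\to\infty.$$
\end{lemma}

\begin{proof}
Relabel the coordinates so that the urn starts from $(2,1,\ldots,1)$. It is then the jump chain of $k$ independent pure birth processes, each jumping from $r$ to $r+1$ at rate $r^2$, observed until the first explosion. The explosion times are the variables $\zeta_i$ in \eqref{eq:zeta}. They have bounded continuous densities, so they are a.s. distinct. This proves the first statement, uniformity being a consequence of the random initial permutation.

Let $\ell^{(i)}$ be the final value of coordinate $i$ if it is finite, and $0$ otherwise. For an integer $x\geq2$, put $\zeta_i^x=\sum_{r>x}e_{i,r}/r^2$. Then
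$$\PP(\ell^{(i)}>x)=\PP\Bigl(\zeta_i-\zeta_i^x\leq\min_{l\neq i}\zeta_l<\zeta_i\Bigr)=\EE\int_{\zeta_i-\zeta_i^x}^{\zeta_i}f_i(t)\,dt\sim\frac{\EE[f_i(\zeta_i)]}x,$$
because $x\zeta_i^x\to1$ in $L^2$ and $f_i$ is bounded and continuous. Feller's weak law \cite[Section VII.7]{feller} shows that sums of $L$ i.i.d. non-negative variables with tail asymptotic to $c/x$, divided by $L\log L$, converge to $c$ in probability. Apply it to each $\ell^{(i)}$ and add over $i$.

Let $r$ be large. When the total is $t\geq r$ and $\ell(V)\leq r^{1/3}$, the next step increases $\ell(V)$ with probability at most $4r^{2/3}/t^2$. Thus
$$\PP(N_j>r)\leq\PP(\ell_j>r^{1/3})+\sum_{t\geq r}\frac{4r^{2/3}}{t^2}\leq Cr^{-1/3}.$$
Taking $r=j^4$, the Borel--Cantelli lemma completes the proof.
\end{proof}

Almost sure statements and convergence in probability are preserved by an absolutely continuous change of measure. By Lemma \ref{lem:ac}, the conclusions of Lemma \ref{lem:quad} about $\ell_j$ and $N_j$ therefore hold for the histories of the signals.

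\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:syn}}}]
By Lemmas \ref{lem:ac} and \ref{lem:quad}, for each $j$ exactly one weight $V_n(i(j),j)$ is unbounded. The same lemmas and the strong law show that each state has limiting frequency $1/k$ in the sequence $(i(j))_{j\geq1}$. Since $L_n\sim\theta\log n$, the count of synonyms follows.

Let $n_j$ be the time at which signal $j$ is created. By \eqref{eq:lewis} and \eqref{eq:basic}, $T_n(j)$ increases with conditional probability at least $cT_n(j)/n$. By \eqref{eq:inverse}, there is $c_4>0$ such that
\begin{equation}\label{eq:growth}
\frac{(n/n_j)^{c_4}}{T_n(j)},\quad n\geq n_j,\qquad\text{is a supermartingale starting at a value at most }1.
\end{equation}
In particular, $\sum_n1/(nT_n(j))<\infty$ a.s.

Fix $i$ and $j$, and write $V_n=V_n(i,j)$. By \eqref{eq:lewis},
$$\EE_n\Bigl[\frac1{V_{n+1}}\Bigr]=\frac{1-\chi'_n}{V_n},\qquad\chi'_n=\frac{\gamma_n(i)}n\,\frac{V_n^2}{T_n(j)(V_n+1)}.$$
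On $\{i(j)=i\}$ we have $n\chi'_n=1+O(n^{-0.4}+1/T_n(j))$, so $\prod_{m=n_j}^{n-1}(1-\chi'_m)=O(1/n)$. The non-negative martingale $V_n^{-1}\prod_{m=n_j}^{n-1}(1-\chi'_m)^{-1}$ is a.s. bounded. Hence $n/V_n$ is bounded on $\{i(j)=i\}$, which gives $\tilde P^{i(j)}(\{x_j\})>0$.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{thm:rate}}}]
Put $\Sigma(t)=\sum_{j\leq\theta t}\ell_j$. This function is non-decreasing, and by Lemma \ref{lem:quad},
\begin{equation}\label{eq:wlln}
\frac{\Sigma(t)}{t\log t}\inp\kappa\theta\qquad\text{as }t\to\infty.
\end{equation}
Fix $\epsilon\in(0,1)$. By \eqref{eq:growth}, the maximal inequality and the Borel--Cantelli lemma, a.s. all but finitely many $j$ satisfy
$$T_n(j)\geq j^{-2}(n/n_j)^{c_4}\qquad\text{for every }n\geq n_j.$$
For large $n$, every $j\leq(1-\epsilon)\theta\log n$ has $n_j\leq n^{1-\epsilon/2}$, by Proposition \ref{prop:number}. Apart from a finite set of indices not depending on $n$, such $j$ therefore satisfy $T_n(j)\geq j^5$ and $\ell_j\leq N_j\leq j^4$. For them, $\ell(V_n(\cdot,j))=\ell_j$, and \eqref{eq:phi} gives $\phi(V_n(\cdot,j))\geq2\ell_j(1-1/j)$. On the other hand, $\phi(V_n(\cdot,j))\leq2\ell_j$ for every $j\leq L_n$. Hence, a.s. for large $n$,
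\begin{equation}\label{eq:sandwich}
2(1-\epsilon)\Sigma\bigl((1-\epsilon)\log n\bigr)-O(1)\leq\Phi_n\leq2\Sigma\bigl((1+\epsilon)\log n\bigr).
\end{equation}
Since $\epsilon$ is arbitrary, the first limit follows from \eqref{eq:fail}, \eqref{eq:wlln} and \eqref{eq:sandwich}.

By (F1) and \eqref{eq:fail}, $M_n\sim\sum_{m=1}^n\Phi_m/m$ a.s. Fix $\lambda>0$ and an integer $r$. Split the range of $m$ at the points $n^{1/r},n^{2/r},\ldots,n$, and bound $\Sigma(\lambda\log m)$ on each piece by its values at the endpoints. Applying \eqref{eq:wlln} at these finitely many points, and then letting $r\to\infty$, we obtain
$$\frac1{(\log n)^2\log\log n}\sum_{m=1}^n\frac{\Sigma(\lambda\log m)}m\inp\frac{\lambda\kappa\theta}2.$$
Taking $\lambda=1\pm\epsilon$ and using \eqref{eq:sandwich} proves the second limit.
\end{proof}

\end{document}
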